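\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\di}{div}

\title[$n$-Laplace systems with antisymmetric potentials]{A short proof of non-regularity for $n$-Laplace systems with antisymmetric potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Martino and Schikorra: in every dimension $n\geq3$, an $n$-Laplace system with an antisymmetric potential in $L^n$ can have a bounded discontinuous solution in $W^{1,n}$. The proof includes the two-sided pointwise bounds and the exact range of Lorentz exponents. It uses only two upper bounds, in place of a formula for the $n$-Laplacian of the solution. As a result no rotational symmetry is needed, and the target $\R^{n+2}$ can be replaced by $\R^4$.
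\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Denote by $\B^n$ the open unit ball of $\R^n$. We consider maps $u\in W^{1,n}(\B^n,\R^N)$ satisfying
\begin{equation}\label{eq:system}
 -\di\bigl(|\nabla u|^{n-2}\nabla u^i\bigr)
 =\sum_{j=1}^N\Omega_{ij}\cdot|\nabla u|^{n-2}\nabla u^j,
 \qquad i=1,\dots,N,
\end{equation}
with vector fields $\Omega_{ij}=-\Omega_{ji}\in L^n(\B^n,\R^n)$. The model case is that of $n$-harmonic maps into a closed submanifold of $\R^N$. When $n=2$, all solutions are continuous by a theorem of Rivi\`ere \cite{R07}.

Whether this persists for $n\geq3$ was asked in \cite[Eq.~(III.23)]{R11}, and again in \cite[Problem~2.5]{SS17}. It does under stronger hypotheses on the Lorentz scale, as the next result shows. We quote it only for context.

\begin{theorem}[{\cite[Theorem~1.2]{MS23}}]\label{thm:positive}
Let $n\geq3$ and write $R_\alpha=\partial_\alpha(-\Delta)^{-1/2}$. Suppose that $\Omega\in L^{(n,2)}(\B^n,\so(N)\otimes\R^n)$ and that all the functions $R_\alpha\Omega_{ij}^\beta-R_\beta\Omega_{ij}^\alpha$ lie in $L^{(n,1)}(\B^n)$. Then every $W^{1,n}$ solution of \eqref{eq:system} is continuous.
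\end{theorem}

For $\Omega\in L^n$ the answer is negative. Counterexamples with $N=n+2$ were found independently by Martino and Schikorra \cite{MS26} and by Schlagenhauf \cite{S26}. Our aim is a short proof of the following statement, whose case $N=n+2$ is \cite[Theorem~1.2]{MS26}.

\begin{theorem}\label{thm:main}
Let $n\geq3$ and $N\geq4$. There is an explicit pair
\[
 u\in W^{1,n}\cap L^\infty(\B^n,\R^N),
 \qquad
 \Omega\in L^n\bigl(\B^n,\so(N)\otimes\R^n\bigr),
\]
which solves \eqref{eq:system} in $\mathcal D'(\B^n)$, with $u$ discontinuous at the origin. It satisfies
\begin{equation}\label{eq:size}
 |\nabla u(x)|\approx|\Omega(x)|\approx\frac1{|x|\sqrt{\log(e/|x|)}},
 \qquad 0<|x|<1,
\end{equation}
with constants depending only on $n$. For $0<q<\infty$, each of $\nabla u$ and $\Omega$ belongs to $L^{(n,q)}(\B^n)$ exactly when $q>2$.
\end{theorem}

The proofs in \cite{MS26,S26} both use maps $(\cos\psi,\sin\psi,g\,x/|x|)$ with radial $\psi$ and $g$. Both compute the $n$-Laplacian of such a map exactly, which is possible because $|\nabla u|$ is radial and the components of $x/|x|$ are spherical harmonics. In \cite{MS26} the result is matched with an ansatz for $\Omega$ containing five radial coefficients. In the shorter argument of \cite{S26} it is split into parts parallel and orthogonal to $\partial_ru$. These are estimated asymptotically, and each is recovered from a wedge product. The theorem in \cite{S26} concerns gradients with a logarithmic exponent strictly between $1/2$ and $1$, rather than the exponent $1/2$ in \eqref{eq:size}.

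We dispense with the exact computation and with the splitting. For any map $u=(\cos\psi,\sin\psi,z)$, the chain rule reduces \eqref{eq:system} to two linear conditions on a field $X$ that couples the phase $\psi$ to $z$. When $\psi$ is radial, these conditions are triangular and can be solved without knowing their data. To bound the solution it is enough to count derivatives and to use $\di(x/|x|^n)=0$. Symmetry of $z$ plays no role, which is why $N=4$ suffices in all dimensions.

Several ingredients are borrowed. Slow winding around a circle as a source of discontinuity goes back to Frehse \cite{F73}. The addition of a small non-radial component is due to \cite{MS26,S26}, and our phase and amplitude are those of \cite{MS26}. With the choice $h=x/|x|$, the formulas of Section~\ref{sec:main} return the pair $(u,\Omega)$ of that paper. The idea of reading the potential off from the map, with angular derivatives supplying what the radial derivative cannot, is spelled out in \cite{S26}.

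We also recover the second counterexample of Martino and Schikorra, \cite[Theorem~1.3]{MS26}, where the potential is a gradient.

\begin{theorem}\label{thm:gradient}
Let $n\geq4$ and $N=n+2$. There are explicit maps $u\in W^{1,n}\cap L^\infty(\B^n,\R^N)$ and $\Xi\in W^{1,n}(\B^n,\so(N))$ such that $u$ is discontinuous at the origin and solves \eqref{eq:system} in $\mathcal D'(\B^n)$ with $\Omega=\nabla\Xi$. Both $\nabla u$ and $\Omega$ belong to $L^{(n,q)}(\B^n)$ for all $q>3$.
\end{theorem}

Here we keep the ansatz of \cite{MS26} and choose different exponents. This shortens the estimates and widens the range $q>16/5$ of the example given there. The proof of Theorem~\ref{thm:main} is contained in Sections~\ref{sec:computation} and~\ref{sec:main}, and no result from the cited papers is used.

\subsection*{Usage of AI}
The arguments and the text of this note were produced by an AI system.

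\section{The main computation}\label{sec:computation}

On the punctured ball $\B^n_*\coloneqq\B^n\setminus\{0\}$ we write
\[
 r\coloneqq|x|,\qquad t\coloneqq\log\frac er\geq1,
 \qquad\text{so that}\qquad \nabla t=-\frac{x}{r^2}.
\]
All pointwise norms are Euclidean, and the constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $n$. We first record two standard facts.

\begin{lemma}\label{lem:standard}
\leavevmode
\begin{enumerate}
\item[(i)] Let $0<a<1$ and $0<q<\infty$. Then $r^{-1}t^{-a}\in L^{(n,q)}(\B^n)$ exactly when $aq>1$.
\item[(ii)] If $u$ is smooth on $\B^n_*$ and $u,\nabla u\in L^n$, then $u\in W^{1,n}(\B^n)$. If in addition \eqref{eq:system} holds on $\B^n_*$ with $\Omega\in L^n$, then it holds in $\mathcal D'(\B^n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $F=r^{-1}t^{-a}$ decreases in $r$, so its decreasing rearrangement is given by $F^*(|\B^n|r^n)=r^{-1}t^{-a}$. Hence $\int(s^{1/n}F^*(s))^q\,\frac{ds}s$ is a positive multiple of $\int_1^\infty t^{-aq}\,dt$.

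(ii) Multiply the test function by a cutoff $\eta_\varepsilon$ that vanishes for $r\leq\varepsilon$, equals $1$ for $r\geq2\varepsilon$, and has $\|\nabla\eta_\varepsilon\|_{L^n}\lesssim1$. Integration by parts then produces an error controlled by $\int V|\nabla\eta_\varepsilon|$, where $V=|u|$ for the first claim and $V=|\nabla u|^{n-1}$ for the second. In both cases
\[
 \int V|\nabla\eta_\varepsilon|\lesssim\|V\|_{L^{n/(n-1)}(\{r<2\varepsilon\})}\xrightarrow{\varepsilon\to0}0.
\]
The other terms converge by dominated convergence, as $|\Omega||\nabla u|^{n-1}\in L^1$.
\end{proof}

Let $\psi\colon\B^n_*\to\R$ and $z\colon\B^n_*\to\R^{N-2}$ be smooth, with $\nabla\psi\neq0$ everywhere. Put
\begin{equation}\label{eq:u}
 u\coloneqq(\cos\psi,\ \sin\psi,\ z),
 \qquad
 L\varphi\coloneqq-|\nabla u|^{2-n}\di\bigl(|\nabla u|^{n-2}\nabla\varphi\bigr).
\end{equation}
Then \eqref{eq:system} reads $Lu^i=\sum_j\Omega_{ij}\cdot\nabla u^j$, and by the chain rule
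\begin{equation}\label{eq:chain}
 L(\cos\psi)=|\nabla\psi|^2\cos\psi-(L\psi)\sin\psi,
 \qquad
 L(\sin\psi)=|\nabla\psi|^2\sin\psi+(L\psi)\cos\psi.
\end{equation}

\begin{proposition}\label{prop:phase}
Let $X=(X_1,\dots,X_{N-2})$ be a row of vector fields on $\B^n_*$ such that
\begin{equation}\label{eq:X}
 Lz^k=-X_k\cdot\nabla\psi\quad\text{for all }k,
 \qquad\qquad
 L\psi=\sum_kX_k\cdot\nabla z^k.
\end{equation}
Then \eqref{eq:system} holds on $\B^n_*$ with the antisymmetric potential
\begin{equation}\label{eq:Omega}
 \Omega\coloneqq
 \begin{pmatrix}
  0&\nabla\psi&-(\sin\psi)X\\
  -\nabla\psi&0&(\cos\psi)X\\
  (\sin\psi)X^{T}&-(\cos\psi)X^{T}&0
 \end{pmatrix},
 \qquad\text{and}\qquad
 |\Omega|^2=2|\nabla\psi|^2+2|X|^2.
\end{equation}
\end{proposition}

\begin{proof}
Apply $\Omega$ to the column $\nabla u=(-\sin\psi\,\nabla\psi,\ \cos\psi\,\nabla\psi,\ \nabla z)$. By the second condition in \eqref{eq:X}, the first two rows give the right-hand sides in \eqref{eq:chain}. Row $k+2$ gives $-X_k\cdot\nabla\psi=Lz^k$. The norm is read off from the matrix.
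\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}
Define $u$ by \eqref{eq:u} with
\[
 \psi\coloneqq2\sqrt t,\qquad z\coloneqq\frac ht,\qquad
 h\coloneqq\frac{(x_1,x_2,0,\dots,0)}{r}\in\R^{N-2}.
\]
This map is bounded and smooth on $\B^n_*$. Its first component equals $1$ and $-1$ on arbitrarily small spheres, so no representative of $u$ is continuous at $0$.

Since $h$ is homogeneous of degree zero, we have
\begin{equation}\label{eq:h}
 \nabla h^k\cdot\nabla t=0,\qquad
 |\nabla z|\lesssim r^{-1}t^{-1},\qquad
 |\nabla^2z|\lesssim r^{-2}t^{-1}.
\end{equation}
Also $r^2|\nabla h|^2=2-|h|^2\geq1$ and $\nabla\psi=t^{-1/2}\nabla t$. Thus $\rho\coloneqq r|\nabla u|$ satisfies
\[
 \rho^2=t^{-1}+(2-|h|^2)\,t^{-2}+|h|^2\,t^{-4},
 \qquad\text{whence}\qquad
 \rho\approx t^{-1/2},\quad|\nabla\log\rho|\lesssim r^{-1}t^{-1}.
\]

All we need to know about $L$ is that
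\begin{equation}\label{eq:bounds}
 |Lz|\lesssim r^{-2}t^{-1},\qquad|L\psi|\lesssim r^{-2}t^{-3/2}.
\end{equation}
To see this, use $|\nabla u|=\rho/r$ to write
\[
 L\varphi=-r^{n-2}\di(r^{2-n}\nabla\varphi)-(n-2)\nabla\log\rho\cdot\nabla\varphi.
\]
For $\varphi=z^k$ the bound follows from \eqref{eq:h}. For $\varphi=\psi$ the second term is $O(r^{-2}t^{-3/2})$. The first equals $-\nabla(t^{-1/2})\cdot\nabla t=\frac12r^{-2}t^{-3/2}$, because $r^{2-n}\nabla t=-x/r^n$ is divergence free. This proves \eqref{eq:bounds}.

We now meet the two conditions in \eqref{eq:X} one after the other. Set
\[
 Y_k\coloneqq-\frac{Lz^k}{|\nabla\psi|^2}\,\nabla\psi,
 \qquad
 E\coloneqq L\psi-\sum_kY_k\cdot\nabla z^k,
 \qquad
 X_k\coloneqq Y_k+\frac{tE}{|\nabla h|^2}\,\nabla h^k.
\]
The field $Y$ satisfies the first condition and misses the second by $E$. The added term leaves the first condition intact, since $\nabla h^k\cdot\nabla\psi=0$. It supplies the missing $E$, since $\sum_k\nabla h^k\cdot\nabla z^k=|\nabla h|^2/t$. By Proposition~\ref{prop:phase}, the system \eqref{eq:system} holds on $\B^n_*$ with the potential \eqref{eq:Omega}.

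From $|\nabla\psi|=r^{-1}t^{-1/2}$, \eqref{eq:h} and \eqref{eq:bounds} we get, in turn,
\[
 |Y|\lesssim r^{-1}t^{-1/2},\qquad
 |E|\lesssim r^{-2}t^{-3/2},\qquad
 |X|\leq|Y|+rt|E|\lesssim r^{-1}t^{-1/2}.
\]
Hence $|\Omega|^2=2|\nabla\psi|^2+2|X|^2\approx r^{-2}t^{-1}$. Together with $\rho\approx t^{-1/2}$, this is \eqref{eq:size}.

Lemma~\ref{lem:standard}(i) with $a=1/2$ gives the stated Lorentz range. As $n>2$, this range contains $L^{(n,n)}=L^n$. By Lemma~\ref{lem:standard}(ii), $u$ belongs to $W^{1,n}(\B^n,\R^N)$ and solves \eqref{eq:system} in $\mathcal D'(\B^n)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:gradient}}

\begin{proof}
Write $\theta\coloneqq x/r$, and let a prime denote $d/dt$. Define $u$ by \eqref{eq:u} with
\[
 \psi\coloneqq\tfrac32t^{2/3},\qquad z\coloneqq\frac\theta t,
 \qquad\text{and put}\qquad f\coloneqq\psi'=t^{-1/3}.
\]
As before, $u$ is bounded and discontinuous at $0$. This time $\rho\coloneqq r|\nabla u|$ is a function of $t$ alone, with $\rho^2=f^2+(n-1)t^{-2}+t^{-4}\approx t^{-2/3}$. In polar coordinates, therefore,
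\[
 r^2L=-\partial_t^2-b\,\partial_t-\Delta_{\mathbb S^{n-1}},
 \qquad b\coloneqq(n-2)\rho'/\rho=O(t^{-1}).
\]
Since $-\Delta_{\mathbb S^{n-1}}\theta=(n-1)\theta$, we obtain $r^2L\psi=P$ and $r^2Lz=Q\theta$, where
\[
 P\coloneqq-f'-bf=O(t^{-4/3}),\qquad
 Q\coloneqq(n-1)t^{-1}-2t^{-3}+bt^{-2}=O(t^{-1}).
\]

Let $w\coloneqq(\cos\psi,\sin\psi)$ and $v\coloneqq(-\sin\psi,\cos\psi)$. For functions $\alpha,\beta,\zeta$ of $t$, to be chosen below, put $c\coloneqq\alpha w+\beta v$, so that $c'=(\alpha'-f\beta)w+(\beta'+f\alpha)v$. Let $\Xi$ be the antisymmetric matrix whose only nonzero entries above the diagonal are
\[
 \Xi_{12}\coloneqq\zeta,\qquad
 \Xi_{i,k+2}\coloneqq c_i\,\theta_k\quad(i=1,2,\ \ 1\leq k\leq n).
\]
From $\nabla\theta_k\cdot\nabla t=0$ and $r^2|\nabla\theta|^2=n-1$, and from \eqref{eq:chain}, we find in $\R^2\times\R^n$
\begin{align*}
 r^2\,\nabla\Xi\cdot\nabla u
 &=\bigl(f\zeta'w+(n-1)t^{-1}c-t^{-2}c',\ \ -f\,(c'\cdot v)\,\theta\bigr),\\
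 r^2Lu&=\bigl(f^2w+Pv,\ \ Q\,\theta\bigr).
\end{align*}
Comparing the coefficients of $\theta$, $v$ and $w$, we see that the two sides agree if
\[
 \beta'+f\alpha=-\frac Qf,\qquad
 \frac{(n-1)\beta}t+\frac{Q}{t^2f}=P,\qquad
 f\zeta'+\frac{(n-1)\alpha}t-\frac{\alpha'-f\beta}{t^2}=f^2.
\]
So \eqref{eq:system} holds on $\B^n_*$ with $\Omega=\nabla\Xi$ once we define, in this order,
\[
 \beta\coloneqq\frac1{n-1}\Bigl(tP-\frac Q{tf}\Bigr),\qquad
 \alpha\coloneqq-\frac{\beta'}f-\frac Q{f^2},\qquad
 \zeta'\coloneqq f-\frac{(n-1)\alpha}{tf}+\frac{\alpha'-f\beta}{t^2f},
\]
with $\zeta(1)\coloneqq0$.

The functions $b,P,Q,\beta,\alpha$ are rational in $t^{1/3}$ and have no poles for $t\geq1$. If such a function is $O(t^{-a})$, then its derivative is $O(t^{-a-1})$. The definitions thus show successively that $\beta$, $\alpha$, $\zeta'$ and $c'$ are all $O(t^{-1/3})$. Consequently
\[
 |\Xi|\lesssim t^{2/3},\qquad|\nabla u|+|\nabla\Xi|\lesssim r^{-1}t^{-1/3}.
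\]
By Lemma~\ref{lem:standard}(i), $\nabla u$ and $\nabla\Xi$ lie in $L^{(n,q)}$ for all $q>3$, and so in $L^n$ because $n\geq4$. Lemma~\ref{lem:standard}(ii) now shows that $u,\Xi\in W^{1,n}(\B^n)$ and that \eqref{eq:system} holds in $\mathcal D'(\B^n)$.
\end{proof}

\end{document}
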